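\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\pmaj}{pmaj}
\DeclareMathOperator{\Cr}{cr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\des}{des}
\newcommand{\st}{{\ast}}

\begin{document}

\title{A Queue for the Major Index of Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short bijective proof of the theorem of Chen, Gessel, Yan and Yang
that the p-major index and the number of 2-crossings have the same distribution
on set partitions with prescribed block minima and maxima. Both statistics turn
out to be sums of insertion places in one queue, with the places numbered in two
different ways. The same queue gives a simple extension of Foata's second
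fundamental transformation to set partitions.
\end{abstract}

\section{Introduction}

MacMahon \cite{MacMahon} showed that inversion number and major index are
equidistributed on permutations. Here, for a word $w=w_1\cdots w_m$, the
\emph{inversion number} $\inv(w)$ counts the pairs $s<t$ with $w_s>w_t$. A
\emph{descent} is a position $t$ with $w_t>w_{t+1}$, and $\des(w)$ and $\maj(w)$
denote the number and the sum of the descents. Two bijective proofs of
MacMahon's theorem are standard: Carlitz's insertion method \cite{Carlitz} and
Foata's second fundamental transformation \cite{Foata}.

The theorem has been carried over to many other objects; see \cite{Sagan} for set
partitions and \cite{RW} for ordered set partitions. Chen, Gessel, Yan and Yang
\cite{CGYY} found a version in which inversions become the 2-crossings of a set
partition and $\maj$ becomes a statistic $\pmaj$. They compute the two generating
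functions separately. For crossings they use a construction of
de~Sainte-Catherine \cite{SC}; see also \cite{KZ}. For $\pmaj$ they use an
induction that adds an arc, reconnects and relabels the other arcs, and applies
an insertion lemma for $\maj$. The preprint version also has a Foata-type
bijection, built from two pointer algorithms and inverted by two more. Chen,
Poznanovi\'c, Yan and Yang \cite{CPYY} extended the induction, and a revised form
of the bijection, to fillings of moon polyominoes.

In this note we obtain both generating functions, and a bijection, from a single
scan of the vertices. We keep the open arcs in a queue and observe that $\pmaj$
is the total amount by which the major index of the queue falls. The queue begins
and ends empty, so $\pmaj$ is also the total amount by which it rises, and the
rises can be prescribed independently. This removes the induction, the
reconnection of arcs and the separate construction for crossings.

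Some ingredients have earlier sources. The code for crossings is that of
\cite{SC}. The effect of an insertion on $\maj$ is classical
\cite{Carlitz,Gupta,HLR} and is also used in \cite{CGYY}; we prove it in a few
lines. The closest precedent for the balance of rises and falls is
\cite[Proposition 3.1]{CPYY}, which expresses $\pmaj$ as an alternating sum of
major indices of rectangles.

Section 2 contains the definitions and statements, and Section 3 the complete
proof of the equidistribution theorem. Section 4 is not needed for that proof. It
shows that a bijection extending Foata's can be obtained by applying Foata's own
rule to several words in turn.

\section{Notation and the main results}

The \emph{arcs} of a partition $P$ of $[n]=\{1,\dots,n\}$ are the pairs $(i,j)$,
$i<j$, of consecutive elements of a block. We call $i$ the \emph{left endpoint}
and $j$ the \emph{right endpoint}. A set of pairs $(i,j)$ with $i<j$ is the arc
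set of a partition, necessarily unique, exactly when its left endpoints are
distinct and its right endpoints are distinct.

For $S,T\subseteq[n]$ with $|S|=|T|$, let $P_n(S,T)$ consist of the partitions
whose block minima form $S$ and whose block maxima form $T$. Equivalently, the
left endpoints are the vertices outside $T$ and the right endpoints are the
vertices outside $S$. Put
\[
h(i)=|T\cap\{i+1,\dots,n\}|-|S\cap\{i+1,\dots,n\}|
    =|[i]\setminus T|-|[i]\setminus S|.
\]

We write $\Cr_2(P)$ for the number of \emph{2-crossings}, that is, of pairs of
arcs $(i',j'),(i,j)$ with $i'<i<j'<j$. If $P$ has $k$ arcs, label them
$k,k-1,\dots,1$ in increasing order of their left endpoints. Only the relative
order of the labels will matter. For a right endpoint $r$, let $\sigma(r)$ be the
word that lists the labels of the arcs $(i,j)$ with $i<r\le j$, in increasing
order of $j$. These are the words generated recursively in \cite{CGYY}, and the
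\emph{p-major index} is
\[
\pmaj(P)=\sum_{r\notin S}\des(\sigma(r)).
\]

The following statement combines Theorems 1 and 2 and Corollary 3 of \cite{CGYY}.

\begin{thm}\label{main}
For all $S,T\subseteq[n]$ with $|S|=|T|$,
\begin{equation}\label{gf}
\sum_{P\in P_n(S,T)}y^{\pmaj(P)}
=\sum_{P\in P_n(S,T)}y^{\Cr_2(P)}
=\prod_{i\notin T}\bigl(1+y+\cdots+y^{h(i)-1}\bigr),
\end{equation}
where a factor with $h(i)\le0$ is read as $0$.
\end{thm}

A permutation $\pi$ of $[m]$ corresponds to the matching $M_\pi$ with arcs
$(m+1-\pi(s),m+s)$. The words $\sigma(r)$ of $M_\pi$ are the suffixes of $\pi$,
and we have $\pmaj(M_\pi)=\maj(\pi)$ and $\Cr_2(M_\pi)=\inv(\pi)$. Our second
statement is the result of \cite[Section 4]{CGYY}. In it, $\Phi$ is Foata's
transformation, whose definition is recalled in Section 4.

\begin{thm}\label{foata}
On each $P_n(S,T)$ there is an explicit bijection $\phi$ with
$\Cr_2(\phi(P))=\pmaj(P)$, such that $\phi(M_\pi)=M_{\Phi(\pi)}$ for every
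permutation $\pi$.
\end{thm}

\section{Proof of the equidistribution theorem}

A word of length $m$ has \emph{slots} $0,1,\dots,m$, where slot $t$ is the place
after exactly $t$ letters. List first the slots that are descents, from right to
left, and then the other slots, from left to right. The \emph{rank} of a slot is
the number of slots listed before it. Thus the ranks are also $0,1,\dots,m$.

\begin{lemma}\label{steps}
{\rm(a)} Deleting the first letter of a word $w$ lowers $\maj$ by $\des(w)$.

{\rm(b)} Inserting a letter smaller than all letters of $w$ raises $\maj$ by the
rank of the slot used.
\end{lemma}

\begin{proof}
In (a), the contribution of each descent drops by one. In (b), an insertion in
slot $t$ moves each descent greater than $t$ one step to the right, and makes $t$
a descent if $t>0$. So if $t$ was already a descent, the increase is the number
of descents greater than $t$. Otherwise it is that number plus $t$, the number of
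slots to the left of slot $t$. In both cases we have counted exactly the slots
listed before slot $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start with an empty word, the \emph{queue}, and visit $v=1,\dots,n$ in turn. At
the vertex $v$,
\begin{enumerate}
\item if $v\notin S$, delete the first letter of the queue;
\item then, if $v\notin T$, insert the next of the labels $k,k-1,\dots,1$ in any
slot, where $k=n-|T|$.
\end{enumerate}
After the visit to $v$ the queue has length $h(v)$. Hence the insertion at
$i\notin T$ has $h(i)$ possible slots, and the final queue is empty.

Joining the vertex where each letter enters to the vertex where it leaves gives a
partition $P\in P_n(S,T)$. Since letters leave from the front, the queue always
lists the open arcs (those begun but not yet ended) in increasing order of their
right endpoints. Conversely, listing the open arcs of any $P\in P_n(S,T)$ in this
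order gives a run of the process. So runs correspond bijectively to partitions,
and the queue just before the deletion at $r$ is $\sigma(r)$.

If $S$ and $T$ ever call for a deletion from an empty queue, there are no runs.
The number of insertions minus deletions then reaches $-1$ and must be brought
back to $0$ by an insertion. Thus $h(i)=0$ for some $i\notin T$, and all three
expressions in \eqref{gf} vanish. Assume that this does not happen.

Let $t_i$ be the slot used at $i\notin T$, and let $c_i$ be its rank. When the
arc $(i,j)$ is inserted, the letters in front of it are the labels of the arcs
$(i',j')$ with $i'<i<j'<j$. Therefore
\begin{equation}\label{cr}
\Cr_2(P)=\sum_{i\notin T}t_i .
\end{equation}
The major index of the queue begins and ends at $0$. By Lemma \ref{steps}, it
falls by $\des(\sigma(r))$ at the deletion at $r$, and it rises by $c_i$ at the
insertion at $i$. Therefore
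\begin{equation}\label{pm}
\pmaj(P)=\sum_{i\notin T}c_i .
\end{equation}
Whatever the earlier choices were, we can specify the slot at $i$ by giving
either $t_i$ or $c_i$ an arbitrary value in $\{0,\dots,h(i)-1\}$. So both
$P\mapsto(t_i)$ and $P\mapsto(c_i)$ are bijections from $P_n(S,T)$ onto
$\prod_{i\notin T}\{0,\dots,h(i)-1\}$, and \eqref{gf} follows from \eqref{cr} and
\eqref{pm}.
\end{proof}

The proof contains a bijection $\psi$ of $P_n(S,T)$ with
$\Cr_2(\psi(P))=\pmaj(P)$: \emph{let $\psi(P)$ be the partition whose slots are
the ranks of $P$.}

\begin{ex}
The partition $P=\mbox{16-245-37}$ has the following run. Vertex $4$ accounts for
two steps, a deletion and then an insertion.
\[
\begin{array}{l|cccccccc}
\text{vertex}    &1&2 &3  &4 &4  &5 &6&7\\ \hline
\text{queue}     &4&34&342&42&142&42&2&\emptyset\\
\maj             &0&0 &2  &1 &2  &1 &0&0\\
\text{slot } t_i &0&0 &2  &  &0  &  & & \\
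\text{rank } c_i &0&0 &2  &  &1  &  & &
\end{array}
\]
Thus $\Cr_2(P)=2$ and $\pmaj(P)=3$. Running the queue with slots $0,0,2,1$ gives
$\psi(P)=\mbox{15-246-37}$, which has three 2-crossings.
\end{ex}

\section{An extension of Foata's bijection}

We now prove Theorem \ref{foata}. The argument follows the plan of Foata's
induction \cite{Foata}, removing the last arc as in \cite{CGYY}. It uses the
queue and \eqref{cr}, but not Lemma \ref{steps}.

Let $a$ be a letter not occurring in a word $u$. Call a letter \emph{large} if it
is greater than $a$, and \emph{small} otherwise. Cut $u$ after every letter of
the same kind as its last letter, and move the last letter of each piece to the
front of that piece. The result is Foata's word $\gamma_a(u)$, with
$\gamma_a(\emptyset)=\emptyset$. His transformation is given by
$\Phi(\emptyset)=\emptyset$ and $\Phi(wa)=\gamma_a(\Phi(w))\,a$. Each moved letter
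passes only letters of the other kind, so $\gamma_a$ has two properties.
\begin{itemize}
\item[(G1)] If $u$ ends in a large letter, $\gamma_a$ raises $\inv$ by the number
of small letters. Otherwise it lowers $\inv$ by the number of large letters.
\item[(G2)] The first letter of $\gamma_a(u)$ is of the same kind as the last
letter of $u$. Cutting before every letter of that kind recovers the pieces, so
$\gamma_a$ is injective.
\end{itemize}

Let $r_1<\cdots<r_k$ be the right endpoints of $P\in P_n(S,T)$, and let $\st$ be
a letter greater than every label. The first \emph{frame} of $P$ is
$\sigma(r_1)$. For $s>1$, frame $s$ is $\sigma(r_s)$ with each letter that occurs
in $\sigma(r_{s-1})$ replaced by $\st$. Each label is visible in exactly one
frame, and later frames show smaller labels. The number of stars in frame $s+1$
is one less than the length of frame $s$.

A frame records the insertions made since the previous deletion: the slot of a
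label is the number of greater letters to its left in its frame. The slots can be
chosen freely, so \eqref{cr} gives the following.
\begin{itemize}
\item[(F)] Any rearrangement of the letters within each frame of $P$ yields the
frames of exactly one partition in $P_n(S,T)$. Its number of 2-crossings is the
sum of the inversion numbers of its frames.
\end{itemize}

We define $\phi$ by induction on $k$, with $\phi(P)=P$ when $k=0$. For $k\ge1$,
let $a$ be the label of the arc ending at $r_k$, and let frame $p$ be the one in
which $a$ is visible. Remove this arc to get a partition $N$, keeping the other
labels. Give $N$ and $\phi(N)$ an additional empty frame, numbered $k$. Since $a$
stays at the end of the queue, the frames of $P$ come from those of $N$ by
appending $a$ to frame $p$ and $\st$ to every later frame.

\medskip
\noindent\textbf{The map $\phi$.}
{\sl Let $u_1,\dots,u_k$ be the frames of $\phi(N)$, and let $q\ge p$ be least
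such that $u_q$ does not end in a large letter. Apply $\gamma_a$ to each of
$u_p,\dots,u_q$. Then append $a$ to frame $p$ and $\st$ to every later frame.}
\medskip

The index $q$ exists because $u_k$ is empty. The resulting words are
rearrangements of the frames of $P$, so by (F) they define a partition
$\phi(P)\in P_n(S,T)$.

\begin{ex}
Take the matching $P$ with arcs $(1,14)$, $(2,7)$, $(3,16)$, $(4,6)$, $(5,9)$,
$(8,12)$, $(10,15)$, $(11,13)$, for which $\pmaj(P)=10$. In the last step of the
recursion $a=6$, $p=1$ and $q=4$, and the frames are as follows.
\[
\begin{array}{l|cccccccc}
\phi(N)&5748 &\st\st\st   &\st3\st   &\st\st12   &\st\st\st   &\st\st   &\st   &\emptyset\\
\phi(P)&75846&\st\st\st\st&\st\st3\st&1\st\st2\st&\st\st\st\st&\st\st\st&\st\st&\st
\end{array}
\]
The second row has $6+2+2=10$ inversions. It describes the arcs $(1,9)$, $(2,6)$,
$(3,16)$, $(4,7)$, $(5,13)$, $(8,14)$, $(10,15)$, $(11,12)$. The algorithms of
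\cite[Section 4]{CGYY} give the same image for this matching. We do not claim
that the two maps always agree.
\end{ex}

\begin{proof}[Proof of Theorem \ref{foata}]
We use induction on $k$. First note that corresponding frames of $P$ and
$\phi(P)$ have the same last letter. For the frames before $p$ this is inherited
from $N$ and $\phi(N)$, and for the others it holds by construction. In
particular, $q$ can equally be read from the frames of $N$.

\smallskip
\emph{The change in $\pmaj$.} Write $\sigma_s$ for the word $\sigma(r_s)$ of $N$,
where $s<k$. Passing from $N$ to $P$ appends $a$ to $\sigma_s$ for $s\ge p$, and
adds a last word with one letter. So $\pmaj$ grows by the number of $s\ge p$ for
which $\sigma_s$ ends in a large letter. The stars of frame $p$ stand for large
labels, and all labels visible in later frames are small. Moreover, if frame $s$
ends in $\st$, then $\sigma_s$ and $\sigma_{s-1}$ have the same last letter. It
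follows that $\sigma_s$ ends in a large letter for $p\le s<q$, and in a small
letter for $q\le s<k$. Hence
\[
\pmaj(P)-\pmaj(N)=q-p.
\]

\emph{The change in $\Cr_2$.} Suppose $u_s$ has $\ell_s$ large letters and $m_s$
small letters. For $p\le s<k$ the large letters of $u_{s+1}$ are its stars, so
$\ell_{s+1}=\ell_s+m_s-1$. Appending $a$ creates $\ell_p$ inversions, and
appending a star creates none. By (F) and (G1),
\[
\Cr_2(\phi(P))-\Cr_2(\phi(N))
=\ell_p+\sum_{s=p}^{q-1}m_s-\ell_q
=\sum_{s=p}^{q-1}(\ell_s+m_s-\ell_{s+1})=q-p.
\]
The two changes agree, and so $\Cr_2(\phi(P))=\pmaj(P)$.

\smallskip
\emph{Bijectivity.} The last frame of $\phi(P)$ that does not end in $\st$ is
frame $p$, and it ends in $a$. This identifies the removed arc. Erase the last
letters of frames $p,\dots,k$. By (G2), $q$ is the least index $s\ge p$ for which
the remaining word does not begin with a large letter. Undoing $\gamma_a$ in
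frames $p,\dots,q$ recovers $\phi(N)$, which determines $N$ by induction. Thus
$\phi$ is an injection of the finite set $P_n(S,T)$ into itself, hence a
bijection.

\smallskip
\emph{Permutations.} The first frame of $M_\pi$ is $\pi$, and its other frames
contain only stars. At every step of the recursion $p=1$, so the first frame
obeys the recursion $\Phi(wa)=\gamma_a(\Phi(w))\,a$. Therefore
$\phi(M_\pi)=M_{\Phi(\pi)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Carlitz} L. Carlitz, A combinatorial property of $q$-Eulerian numbers,
\emph{Amer. Math. Monthly} 82 (1975), 51--54.

\bibitem{CGYY} W.Y.C. Chen, I.M. Gessel, C.H. Yan and A.L.B. Yang, A major index
for matchings and set partitions, \emph{J. Combin. Theory Ser. A} 115 (2008),
1069--1076. Section and theorem numbers refer to the preprint,
arXiv:math/0701096.

\bibitem{CPYY} W.Y.C. Chen, S. Poznanovi\'c, C.H. Yan and A.L.B. Yang, Major
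index for 01-fillings of moon polyominoes, \emph{J. Combin. Theory Ser. A} 117
(2010), 1058--1081; arXiv:0902.3637.

\bibitem{Foata} D. Foata, On the Netto inversion number of a sequence,
\emph{Proc. Amer. Math. Soc.} 19 (1968), 236--240.

\bibitem{Gupta} H. Gupta, A new look at the permutations of the first $n$ natural
numbers, \emph{Indian J. Pure Appl. Math.} 9 (1978), 600--631.

\bibitem{HLR} J. Haglund, N. Loehr and J.B. Remmel, Statistics on wreath
products, perfect matchings, and signed words, \emph{European J. Combin.} 26
(2005), 835--868.

\bibitem{KZ} A. Kasraoui and J. Zeng, Distribution of crossings, nestings and
alignments of two edges in matchings and partitions, \emph{Electron. J. Combin.}
13 (2006), \#R33.

\bibitem{MacMahon} P.A. MacMahon, \emph{Combinatory Analysis}, Cambridge
University Press, 1915--1916.

\bibitem{RW} J.B. Remmel and A.T. Wilson, An extension of MacMahon's
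equidistribution theorem to ordered set partitions, arXiv:1408.5817.

\bibitem{Sagan} B.E. Sagan, A maj statistic for set partitions, \emph{European J.
Combin.} 12 (1991), 69--79.

\bibitem{SC} M. de Sainte-Catherine, \emph{Couplages et Pfaffiens en
combinatoire, physique et informatique}, thesis, Universit\'e Bordeaux I, 1983.

\end{thebibliography}

\end{document}
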